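\documentclass[11pt, leqno]{scrartcl}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{lemma}{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Oc}{\mathcal{O}_{\omega_0}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\Pc}{\mathcal{P}}
\newcommand{\eps}{\varepsilon}

\title{On the connectedness of optimal domains for all buckling eigenvalues of a clamped plate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract } We prove that for every $k\geq1$ and every $n\geq2$, an open set which minimizes the $k$-th buckling eigenvalue among the open subsets of $\R^n$ of given measure is connected. No regularity is assumed. In particular, the Krahn--Szeg\H{o} inequality has no counterpart for the buckling problem in any dimension. The proof glues two arbitrary plates by partial balayage, which preserves their total measure, and shows by a weighted estimate that the gluing is strictly profitable.

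\section{Introduction}

For an open set $\Omega\subset\R^n$ of finite measure, $n\geq 2$, the buckling eigenvalues of the clamped plate $\Omega$ are
\[
 \Lambda_k(\Omega):=\min_{\substack{V\subset W^{2,2}_0(\Omega)\\ \dim V=k}}\ \max_{v\in V\setminus\{0\}}
 \frac{\int_\Omega|\Delta v|^2dx}{\int_\Omega|\nabla v|^2dx},\qquad k\in\mathbb{N}.
\]
Given $\omega_0>0$, we study the minimization of $\Lambda_k$ in the class
\[
 \Oc:=\{\Omega\subset\R^n:\ \Omega\text{ open},\ |\Omega|\leq\omega_0\}.
\]

The case $k=1$ goes back to P\'olya and Szeg\H{o} \cite{PS}, who conjectured that the ball is optimal. Ashbaugh and Bucur \cite{AB} obtained existence results in the plane. Stollenwerk \cite{Sto} showed that a minimizer of $\Lambda_1$ in $\Oc$ exists in every dimension and that it is connected. Lamboley and Nahon \cite{LN} studied its boundary for $n=2$. Proofs of the conjecture have recently been given by Tang and Zhang in the plane (see the account in \cite{DSZ1}) and by Dai, Sun and Zhang in all dimensions \cite{DSZ1,DSZ2}.

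Much less is known for $k\geq2$. There is a numerical study of planar shapes by Antunes \cite{Ant}. Carriero, Cito and Leaci \cite{CCL} prove existence among convex sets of given perimeter.

For the Dirichlet Laplacian, the optimal sets for higher eigenvalues may fall into pieces. By the Krahn--Szeg\H{o} inequality, two disjoint equal balls minimize the second eigenvalue. Wolf and Keller \cite{WK} showed how disconnected minimizers are assembled from minimizers of lower eigenvalues (see also \cite{Hen}).

In this paper we show that such a splitting never occurs for the buckling problem:
\begin{center}
\emph{For all $k\geq1$ and $n\geq2$, every minimizer of $\Lambda_k$ in $\Oc$ is connected.}
\end{center}
This is Theorem \ref{theo:main}. It follows from a statement about arbitrary plates (Theorem \ref{theo:glue}): if $D_1,D_2$ are bounded connected open sets with $\Lambda_k(D_1)\leq1$ and $\Lambda_l(D_2)\leq1$, then there is an open set $\Omega$ with
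\begin{equation}\label{eq:intro}
 |\Omega|=|D_1|+|D_2|\qquad\text{and}\qquad\Lambda_{k+l}(\Omega)<1 .
\end{equation}
We do not prove that a minimizer exists for $k\geq2$, and we do not determine its shape. Theorem \ref{theo:glue} and the failure of the Krahn--Szeg\H{o} inequality (Corollary \ref{cor:KS}) do not depend on existence.

Let us recall why the question is easy for $k=1$. In \cite{Sto} the eigenfunction is restricted to one component, the other components are discarded, and the remaining set is dilated. For $k\geq2$ every component may carry some of the first $k$ eigenvalues, and then none of them can be discarded. The components have to be joined. A narrow opening between two touching plates lowers the energy of those modes which bend in opposite directions on its two sides. For modes which bend in the same direction it gives no gain of leading order, and it costs measure. Moreover, we know neither the regularity of the components nor the multiplicities of their eigenvalues, so shape derivatives are not available.

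Our approach is to let $D_1$ and $D_2$ overlap slightly and to sweep the doubly covered mass to the outside. This operation is the partial balayage of potential theory \cite{GS}, also known as the smash sum \cite{DF,LP}. It fits the buckling problem because $\Delta v+\Lambda v$ is harmonic for an eigenfunction $v$, a fact which also underlies the argument of Willms and Weinberger (see \cite{AB,SW}). The quadrature identity of the swept set leads to an energy comparison in which every term of leading order has the right sign (Lemma \ref{la:comparison}).

What remains is a lower order integral over the overlap, which has no sign. We control it by a weighted estimate that holds in every bounded open set (Proposition \ref{prop:weighted}). Its proof is in the spirit of Miranda's maximum principle \cite{Mir} and of Maz'ya's weighted positivity \cite{Maz}. The estimate suffices unless $\Delta v+v$ is constant for some eigenfunction $v$, as it is on a suitable ball. In this exceptional case $v$ solves a no-sign obstacle problem, and the regularity theory of \cite{ALS} shows that the critical part of the integral has the right sign.

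\section{Connectedness of a minimizer}

All functions are real valued, and elements of $W^{2,2}_0(D)$ are extended by zero to $\R^n$. A \emph{domain} is a nonempty connected open set. We write $\|\cdot\|_A$ for the norm of $L^2(A)$, and $\|\cdot\|$ for the norm of $W^{2,2}(\R^n)$. We recall that $\Lambda_k(t\Omega)=t^{-2}\Lambda_k(\Omega)$ for $t>0$. In particular, a minimizer in $\Oc$ has measure $\omega_0$. The spectrum of an open set is the union of the spectra of its components, counted with multiplicity.

In order to move the components of a minimizer, we need them to be bounded. This follows from a standard cut-off argument (compare \cite{Buc} for the Laplacian and \cite{LN} for $k=1$, $n=2$).

\begin{lemma}\label{la:bounded}
Every minimizer $\Omega$ of $\Lambda_k$ in $\Oc$ is bounded.
\end{lemma}
\begin{proof}
Let $v_1,\dots,v_k$ be the first $k$ eigenfunctions, orthonormal with respect to $\int\nabla u\cdot\nabla v\,dx$. For $\tau\in\R$ we set $\mu(\tau):=|\Omega\cap\{x_1>\tau\}|$ and
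\[
 \ell(\tau):=\sum_j\int\limits_{\{x_1>\tau\}}\!\!(v_j^2+|\nabla v_j|^2)\,dx,\qquad
 e(\tau):=\ell(\tau)+\sum_j\int\limits_{\{x_1>\tau\}}\!\!|D^2v_j|^2dx .
\]
H\"older's inequality and the embedding $W^{1,2}\subset L^{2+2/n}$ on a half-space give $\ell\leq C\mu^\theta e$ with $\theta=1/(n+1)$.

Let $0<\delta\leq1$, and let $\zeta(x_1)$ be a cut-off function which rises from $0$ to $1$ on $[\tau,\tau+\delta]$. We insert $\varphi=\zeta^4v_j$ in $\int D^2v_j:D^2\varphi\,dx=\Lambda_j\int\nabla v_j\cdot\nabla\varphi\,dx$ and use Young's inequality. This yields
\[
 e(\tau+\delta)\leq C\delta^{-4}\ell(\tau).
\]
Next, let $\xi(x_1)$ fall from $1$ to $0$ on $[\tau+\delta,\tau+\frac32\delta]$. Then $\xi v_j\in W^{2,2}_0(\Omega')$ for $\Omega':=\Omega\cap\{x_1<\tau+2\delta\}$. Replacing the $v_j$ by the $\xi v_j$ changes the entries of both Gram matrices in the Rayleigh quotient by at most $C\delta^{-4}e(\tau+\delta)\leq C\sigma$, where $\sigma:=\delta^{-8}\ell(\tau)$.

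If $\sigma$ is below a fixed constant, it follows that $\Lambda_k(\Omega')\leq(1+C\sigma)\Lambda_k(\Omega)$. We dilate $\Omega'$ to measure $\omega_0$ and use the minimality of $\Omega$ to find
\[
 1\leq(1+C\sigma)\bigl(1-\mu(\tau+2\delta)/\omega_0\bigr)^{2/n}.
\]
Hence $\mu(\tau+2\delta)\leq C\sigma$. For larger $\sigma$ this is trivial. Thus $Y:=\mu+e$ satisfies
\[
 Y(\tau+2\delta)\leq C\delta^{-8}\,Y(\tau)^{1+\theta}\qquad\text{for all }\tau\in\R,\ 0<\delta\leq1 .
\]
Since $Y(\tau)\to0$ as $\tau\to\infty$, De Giorgi's iteration with $\delta=1,\frac12,\frac14,\dots$ gives $Y(\tau)=0$ for large $\tau$. The same argument applies in each direction $\pm e_i$.
\end{proof}

By scaling, it is enough to study eigenvalues below the level $1$. For $u,v\in W^{2,2}(\R^n)$ we set
\[
 Q(u,v):=\int_{\R^n}(\Delta u\,\Delta v-\nabla u\cdot\nabla v)\,dx=\int_{\R^n}(\Delta u+u)\,\Delta v\,dx,\qquad Q(v):=Q(v,v).
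\]
For a bounded open set $D$, let $V(D)$ be the span of all eigenfunctions with eigenvalue at most $1$, and let $N(D):=\dim V(D)$. There holds $Q\leq0$ on $V(D)$. If $v\in V(D)$ and $Q(v)=0$, then $v$ lies in the eigenspace of the eigenvalue $1$, so that $\Delta v+v$ is harmonic in $D$. The Fourier transform shows that
\begin{equation}\label{eq:unique}
 v\in W^{2,2}_0(D),\quad \Delta v+v=0\text{ in }D\qquad\Longrightarrow\qquad v=0 .
\end{equation}

We call a bounded domain $D$ \emph{exceptional} if there is a $v_\ast\in W^{2,2}_0(D)$ with
\begin{equation}\label{eq:exceptional}
 \Delta v_\ast+v_\ast=1\quad\text{in }D .
\end{equation}
Such a $v_\ast$ is unique by \eqref{eq:unique}. It is an eigenfunction with eigenvalue $1$, because $Q(v_\ast,\varphi)=\int\Delta\varphi\,dx=0$ for all $\varphi\in W^{2,2}_0(D)$. If $D$ is exceptional, we fix a complement $V'(D)$ of $\R v_\ast$ in $V(D)$. Otherwise we set $V'(D):=V(D)$.

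\begin{lemma}\label{la:norm}
Let $D$ be a bounded domain and $B\Subset D$ a ball. There is a constant $C$ such that for all $v\in V'(D)$
\[
 \|v\|^2\leq C\Bigl(-Q(v)+\min_{c\in\R}\|\Delta v+v-c\|_B^2\Bigr).
\]
\end{lemma}
\begin{proof}
The right hand side is a nonnegative quadratic form on a space of finite dimension. If it vanishes at $v$, then $\Delta v+v$ is harmonic in $D$ and equal to a constant $c$ in $B$, hence in $D$. If $c\neq0$, then $D$ is exceptional and $v=cv_\ast\notin V'(D)$. Thus $c=0$, and \eqref{eq:unique} gives $v=0$.
\end{proof}

\subsection{Gluing two plates}

In this section $D_1$ and $D_2$ are bounded domains with nonempty overlap
\[
 O:=D_1\cap D_2 .
\]
Their characteristic functions are denoted by $\chi_1$ and $\chi_2$. We use the solution of the obstacle problem which defines the partial balayage of $\chi_1+\chi_2$ (see \cite{GS}). It is a function $w\geq0$ with compact support, lying in $W^{2,p}(\R^n)$ for all $p<\infty$, such that
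\begin{equation}\label{eq:obstacle}
 \Delta w\leq1-\chi_1-\chi_2\ \text{ a.e. in }\R^n,\qquad \Delta w=1-\chi_1-\chi_2\ \text{ a.e. in }\{w>0\}.
\end{equation}
The glued plate is
\begin{equation}\label{eq:Omega}
 \Omega:=\{w>0\}.
\end{equation}
The next lemma is a form of the classical quadrature property of $\Omega$. We include the proof, since we need the exact remainder.

\begin{lemma}\label{la:quadrature}
The set $\Omega$ is a bounded domain which contains $D_1\cup D_2$, and $|\Omega|=|D_1|+|D_2|$. Every harmonic function $H\in L^2(\Omega)$ satisfies
\begin{equation}\label{eq:quadrature}
 \|H\|_\Omega^2=\|H\|_{D_1}^2+\|H\|_{D_2}^2+2\int_\Omega w\,|\nabla H|^2dx .
\end{equation}
\end{lemma}
\begin{proof}
In the domain $D_1\cup D_2$ we have $\Delta w\leq-\chi_O$. Hence $w>0$ there, by the strong minimum principle. Since $\Delta w=0$ almost everywhere on $\{w=0\}$, we obtain
\begin{equation}\label{eq:Deltaw}
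 \Delta w=\chi_\Omega-\chi_1-\chi_2\quad\text{a.e. in }\R^n .
\end{equation}
Integration gives the measure of $\Omega$. On a component of $\Omega$ which does not contain $D_1\cup D_2$, the function $w$ would be positive and subharmonic with zero boundary values. Therefore $\Omega$ is connected.

Since $w\geq0$ and $|\Delta w|\leq1$, Harnack's inequality and the interior gradient estimate on balls of radius comparable to $\sqrt{w(x)}$ around $x\in\Omega$ give $|\nabla w|^2\leq Cw$. Let $\Phi$ be smooth and convex with $\Phi=0$ on $[0,1]$ and $\Phi'=1$ on $[2,\infty)$. The function $w_\eps:=\eps\Phi(w/\eps)$ has compact support in $\Omega$, and $\Delta H^2=2|\nabla H|^2$. Thus
\[
 2\int_\Omega w_\eps|\nabla H|^2dx=\int_\Omega H^2\,\Phi'(w/\eps)\,\Delta w\,dx+\frac1\eps\int_\Omega H^2\,\Phi''(w/\eps)\,|\nabla w|^2dx .
\]
The last term is at most $C\int_{\{\eps<w<2\eps\}}H^2dx$ and tends to zero with $\eps$. Moreover, $w_\eps$ increases to $w$ as $\eps$ decreases to zero. In the limit, \eqref{eq:Deltaw} yields \eqref{eq:quadrature}.
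\end{proof}

We now introduce the quantity on which the proof rests. Let $D$ be a bounded domain and $O\subset D$ a nonempty open set. We define $g$ by
\begin{equation}\label{eq:g}
 g\in W^{1,2}_0(D),\qquad-\Delta g=\chi_O\ \text{ in }D .
\end{equation}
Then $g\in C^1(D)$ and $g>0$ in $D$. For $v\in W^{2,2}_0(D)$ and a harmonic function $H\in L^2(D)$ we set
\begin{align}
 r&:=\Delta v+v-H\quad\text{in }D,\notag\\
 \G(v,H)&:=-Q(v)+\|r\|_D^2+2\int_D g\,|\nabla H|^2dx,\label{eq:G}\\
 \Pc(v,H)&:=\G(v,H)+2\int_O Hv\,dx-2\int_O v^2dx .\label{eq:P}
\end{align}
In the following lemma these quantities are formed with $D=D_2$ and $O=D_1\cap D_2$.

\begin{lemma}\label{la:comparison}
There is a linear map which assigns to each pair $v_1\in W^{2,2}_0(D_1)$, $v_2\in W^{2,2}_0(D_2)$ a function $u\in W^{2,2}_0(\Omega)$ and a harmonic function $H\in L^2(\Omega)$ such that
\begin{equation}\label{eq:comparison}
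 Q(u)\leq Q(v_1)-\tfrac12\|\Delta v_1+v_1-H\|_{D_1}^2-\Pc(v_2,H).
\end{equation}
\end{lemma}
\begin{proof}
We set $F_i:=\Delta v_i+v_i$, which vanishes almost everywhere outside $D_i$. The subspace $\Delta W^{2,2}_0(\Omega)$ of $L^2(\Omega)$ is closed, and by Weyl's lemma its orthogonal complement consists of the harmonic functions. Hence we can decompose
\[
 F_1+F_2=H+\Delta z\quad\text{in }\Omega,\qquad H\text{ harmonic},\quad z\in W^{2,2}_0(\Omega).
\]
We define $u:=v_1+v_2-z$. There holds $Q(v_1+v_2,z)=\|\Delta z\|_\Omega^2$ and $Q(z)\leq\|\Delta z\|_\Omega^2$. Consequently,
\[
 Q(u)\leq Q(v_1)+Q(v_2)+2Q(v_1,v_2)-\|F_1+F_2-H\|_\Omega^2 .
\]
The mixed term is
\[
 Q(v_1,v_2)=\int_OF_1F_2\,dx-\int_OF_1v_2\,dx .
\]
Expanding the square and applying \eqref{eq:quadrature}, we find
\[
 \|F_1+F_2-H\|_\Omega^2=\|F_1-H\|_{D_1}^2+\|F_2-H\|_{D_2}^2+2\int_OF_1F_2\,dx+2\int_\Omega w|\nabla H|^2dx .
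\]
The integrals of $F_1F_2$ cancel, and we arrive at
\[
 Q(u)\leq Q(v_1)+Q(v_2)-\|F_1-H\|_{D_1}^2-\|F_2-H\|_{D_2}^2-2\int_\Omega w|\nabla H|^2dx-2\int_OF_1v_2\,dx .
\]
By \eqref{eq:Deltaw}, $-\Delta w=\chi_O$ in $D_2$. Since $w\geq0$, the weak maximum principle gives $w\geq g$ in $D_2$. Finally, Young's inequality yields
\[
 -2\int_OF_1v_2\,dx\leq-2\int_OHv_2\,dx+\tfrac12\|F_1-H\|_{D_1}^2+2\int_Ov_2^2\,dx .
\]
This proves \eqref{eq:comparison}.
\end{proof}

The set $D_1$ enters $\Pc$ only through $O$. It remains to show that $\Pc$ is positive on $V(D_2)$ whenever $O$ lies close to a suitable supporting hyperplane of $D_2$.

\subsection{Estimates near a supporting hyperplane}

The following estimate requires no regularity of $D$, and $v$ need not be an eigenfunction.

\begin{proposition}\label{prop:weighted}
Let $D\subset\{x_1>0\}$ be a bounded domain. There are a compact set $K\subset D$ and a constant $C$ with the following property. Let $0<t\leq1$, let $O\subset D\cap\{x_1<t\}$ be open and nonempty, and let $g$ be given by \eqref{eq:g}. Then for all $v\in W^{2,2}_0(D)$ and all harmonic $H\in L^2(D)$
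\[
 \Bigl|\int_OHv\,dx\Bigr|+\int_Ov^2dx\leq C\sqrt t\;\W,\qquad
 \W:=\|r\|_D^2+\int_Dg|\nabla H|^2dx+\int_Kg|\nabla v|^2dx .
\]
\end{proposition}
\begin{proof}
The function which equals $tx_1-x_1^2/2$ for $x_1\leq t$ and $t^2/2$ for $x_1\geq t$ is a supersolution of \eqref{eq:g}. Hence
\begin{equation}\label{eq:gbound}
 0<g\leq t^2/2 .
\end{equation}
We may assume that $\W<\infty$. For fixed $H$, both sides of the claim are continuous in $v$, so we may also assume $v\in C^\infty_c(D)$. We will repeatedly use that
\begin{equation}\label{eq:green}
 \int_O\varphi\,dx+\int_Dg\,\Delta\varphi\,dx=0
\end{equation}
for every $\varphi\in W^{2,2}(D)$ with compact support in $D$. We proceed in four steps.

\textbf{Step 1.} Let $s$ be a positive superharmonic function which lies in $W^{2,p}_{loc}(D)$ for all $p<\infty$. We set
\[
 \eta:=s^{-1/2},\qquad q:=\frac{\nabla s}{s},\qquad\nu:=-\frac{\Delta s}{s}\geq0,
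\]
and we assume that $g\eta\leq1$. We claim that
\[
 \E:=\int_Dg\eta\bigl(|D^2v|^2+(|q|^2+\nu)|\nabla v|^2\bigr)dx+\int_O\eta|\nabla v|^2dx
\]
satisfies, with a constant $C_0=C_0(n)$,
\begin{equation}\label{eq:step1}
 \E\leq C_0\Bigl(\int_Dg\eta\,|\nabla v|\,(|\nabla H|+|\nabla v|)\,dx+\|r\|_D^2\Bigr).
\end{equation}
Indeed, $\nabla\eta=-\frac12\eta q$ and $\Delta\eta=\eta(\frac34|q|^2+\frac12\nu)$. Using $2ab\leq\frac32a^2+\frac23b^2$, we obtain
\begin{align*}
 \Delta(\eta|\nabla v|^2)&=\eta\Bigl(2|D^2v|^2-2q\cdot D^2v\nabla v+\bigl(\tfrac34|q|^2+\tfrac12\nu\bigr)|\nabla v|^2\Bigr)+2\eta\nabla v\cdot\nabla\Delta v\\
 &\geq\tfrac1{12}\,\eta\bigl(|D^2v|^2+(|q|^2+\nu)|\nabla v|^2\bigr)+2\eta\nabla v\cdot\nabla\Delta v .
\end{align*}
We apply \eqref{eq:green} with $\varphi=\eta|\nabla v|^2$, insert $\Delta v=H-v+r$, and integrate the term containing $r$ by parts. This leads to
\begin{equation}\label{eq:step1b}
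 \tfrac1{24}\,\E\leq\int_Dg\eta\,|\nabla v|\,(|\nabla H|+|\nabla v|)\,dx+\int_Dr\operatorname{div}(g\eta\nabla v)\,dx .
\end{equation}
There holds
\[
 \operatorname{div}(g\eta\nabla v)=g\eta\,\Delta v-\tfrac12g\eta\,q\cdot\nabla v+\eta\nabla g\cdot\nabla v .
\]
Since $g\eta\leq1$, the squared $L^2$-norms of the first two summands are at most $C(n)\E$. For the third summand we set $\phi:=\eta|\nabla v|$ and test \eqref{eq:g} with $g\phi^2$. Then Young's inequality and $g\eta\leq1$ give
\[
 \int_D|\nabla g|^2\phi^2dx\leq2\int_Og\phi^2dx+4\int_Dg^2|\nabla\phi|^2dx\leq C(n)\,\E .
\]
Thus the last integral in \eqref{eq:step1b} is at most $C(n)\|r\|_D\sqrt{\E}$, and \eqref{eq:step1} follows.

\textbf{Step 2.} We now choose $K$. Let $B_R$ be a ball containing $D$, and let $\psi\in W^{1,2}_0(B_R)$ solve
\[
 -\Delta\psi=16\,C_0\,\chi_{D\setminus K}.
\]
We take the compact set $K\subset D$ so large that $|D\setminus K|$ is small enough to guarantee $0\leq\psi\leq1$. This choice depends only on $D$. For $s=1+\psi$ we have $\eta\leq1$ in $D$ and $\eta\nu\geq4C_0$ in $D\setminus K$. Hence \eqref{eq:step1} implies
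\[
 4\int_{D\setminus K}g|\nabla v|^2dx\leq\tfrac32\int_Dg|\nabla v|^2dx+\tfrac12\int_Dg|\nabla H|^2dx+\|r\|_D^2 ,
\]
and therefore
\begin{equation}\label{eq:step2}
 \int_Dg|\nabla v|^2dx\leq C\,\W .
\end{equation}

\textbf{Step 3.} Next we choose $s=y:=x_1+t$. Then $|q|=1/y$, and $g\eta\leq1$ by \eqref{eq:gbound}. By the Cauchy--Schwarz inequality, the integral on the right hand side of \eqref{eq:step1} is at most
\[
 \sqrt\E\,\Bigl(\int_Dg\,y^{3/2}(|\nabla H|+|\nabla v|)^2dx\Bigr)^{1/2}.
\]
Since $y$ is bounded on $D$, estimates \eqref{eq:step1} and \eqref{eq:step2} give
\begin{equation}\label{eq:step3}
 \int_Dg\bigl(y^{-1/2}|D^2v|^2+y^{-5/2}|\nabla v|^2\bigr)dx\leq C\,\W .
\end{equation}
Furthermore,
\begin{align*}
 \Delta(y^{-5/2}v^2)&=\tfrac{35}4y^{-9/2}v^2-10y^{-7/2}v\,\partial_1v+2y^{-5/2}(|\nabla v|^2+v\Delta v)\\
 &\geq y^{-9/2}v^2-C\bigl(y^{-5/2}|\nabla v|^2+y^{-1/2}|\Delta v|^2\bigr).
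\end{align*}
Now \eqref{eq:green} and \eqref{eq:step3} yield
\begin{equation}\label{eq:step3b}
 \int_Oy^{-5/2}v^2dx+\int_Dg\,y^{-9/2}v^2dx\leq C\,\W .
\end{equation}
As $y\leq2t$ in $O$, we conclude that $\int_Ov^2dx\leq Ct^{5/2}\W$.

\textbf{Step 4.} Let $S:=D\cap\{x_1<2t\}$, and write $[f]^2:=\int_Sg|f|^2dx$. In $S$ we have $y\leq3t$. From \eqref{eq:step3} and \eqref{eq:step3b} we read off
\[
 [\Delta v]\leq Ct^{1/4}\sqrt\W,\qquad[\nabla v]\leq Ct^{5/4}\sqrt\W,\qquad[v]\leq Ct^{9/4}\sqrt\W .
\]
In addition, $[\nabla H]\leq\sqrt\W$. Since $H=\Delta v+v-r$ and $[r]\leq t\sqrt\W$ by \eqref{eq:gbound}, there also holds $[H]\leq Ct^{1/4}\sqrt\W$.

Let $\zeta(x_1)$ fall from $1$ to $0$ on $[t,2t]$, with $|\zeta'|\leq C/t$ and $|\zeta''|\leq C/t^2$. We apply \eqref{eq:green} with $\varphi=\zeta Hv$. Because $H$ is harmonic, this gives
\begin{align*}
 \Bigl|\int_OHv\,dx\Bigr|&\leq C\Bigl([H][\Delta v]+[\nabla H][\nabla v]+\frac{[H][\nabla v]+[\nabla H][v]}{t}+\frac{[H][v]}{t^2}\Bigr)\\
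 &\leq C\sqrt t\;\W .
\end{align*}
The proposition is proved.
\end{proof}

For exceptional domains we need the following known result on the no-sign obstacle problem.

\begin{theorem}\label{theo:obstacle}
Let $v\in W^{2,p}(\R^n)$ for all $p<\infty$, and let
\[
 \Delta v=(1-v)\,\chi_{\{v\neq0\}}\quad\text{a.e. in }\R^n .
\]
Assume that $0\in\operatorname{supp}v\subset\{x_1\geq0\}$. Then, in a neighbourhood of the origin, $\{v\neq0\}$ is the open set on one side of a smooth hypersurface through the origin.
\end{theorem}

The zero set of $v$ contains a half-space, so it satisfies the thickness condition of \cite[Theorem 1.3]{ALS}. That theorem and its proof show that near the origin $v\geq0$ and the free boundary is a $C^1$-graph. The higher regularity is that of the classical obstacle problem \cite{Caf,KN}. We refer to \cite[Theorem 1.4 and Section 1.3]{SS} for the combined statement; in the notation of that paper, $\lambda=0$, $h=1$ and $u_0=-1$.

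From now on we use coordinates adapted to a given bounded domain $D$. We fix a point $a_0\in\R^n$ and put the origin at a point of $\overline D$ with maximal distance $\rho$ from $a_0$. The $x_1$-axis points towards $a_0$. Then $D\subset B_\rho(\rho e_1)$, and hence
\begin{equation}\label{eq:coordinates}
 0\in\partial D,\qquad D\subset\{x_1>0\},\qquad D\cap\{x_1<t\}\subset B_{\sqrt{2\rho t}}(0).
\end{equation}

\begin{proposition}\label{prop:positive}
Let $D$ be a bounded domain satisfying \eqref{eq:coordinates}. There is a $t>0$ such that for every nonempty open set $O\subset D\cap\{x_1<t\}$, every $v\in V(D)$ and every harmonic $H\in L^2(D)$
\[
 \Pc(v,H)>0\qquad\text{unless }v=0\text{ and }H=0 .
\]
\end{proposition}
\begin{proof}
All constants below are independent of $t$, $O$, $v$ and $H$. We abbreviate $\G=\G(v,H)$ and $\Pc=\Pc(v,H)$, and we may assume $\G<\infty$. The three summands in \eqref{eq:G} are nonnegative.

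\textbf{Step 1.} Let $K$ be as in Proposition \ref{prop:weighted}. We fix a ball $B\Subset D$ and a domain $D'\Subset D$ which contains $K\cup\overline B$. For small $t$, the function $g$ is positive and harmonic in $D'$. By Harnack's inequality and \eqref{eq:gbound},
\begin{equation}\label{eq:harnack}
 \sup_{K\cup B}g\leq C\gamma,\qquad\text{where }\gamma:=\inf_Bg\in(0,1].
\end{equation}
We write $v=av_\ast+v'$ with $a\in\R$ and $v'\in V'(D)$. If $D$ is not exceptional, this means $v=v'$. There holds $Q(v')=Q(v)$, and $\Delta v'+v'$ differs from $\Delta v+v=H+r$ by a constant in $D$. Poincar\'e's inequality therefore gives
\[
 \min_{c\in\R}\|\Delta v'+v'-c\|_B\leq\|r\|_D+C\|\nabla H\|_B .
\]
Multiplying the inequality of Lemma \ref{la:norm} by $\gamma$, we obtain
\begin{equation}\label{eq:gain}
 \gamma\,\|v'\|^2\leq C\,\G .
\end{equation}

\textbf{Step 2.} Let $D$ be not exceptional. By \eqref{eq:harnack} and \eqref{eq:gain},
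\[
 \int_Kg|\nabla v|^2dx\leq C\gamma\|v\|^2\leq C\,\G .
\]
Hence $\W\leq C\G$, and Proposition \ref{prop:weighted} gives $\Pc\geq(1-C\sqrt t)\,\G\geq\G/2$ for small $t$. If $\G=0$, then $v=0$ by \eqref{eq:gain}, and $H=-r=0$. This settles the first case.

\textbf{Step 3.} Let $D$ be exceptional. We first describe $D$ near the origin. By \eqref{eq:exceptional} we have $\Delta v_\ast+v_\ast=\chi_D$ in $\R^n$, so that $v_\ast\in W^{2,p}(\R^n)$ for all $p<\infty$. Since $\Delta v_\ast=0$ almost everywhere on $\{v_\ast=0\}$, the open set $\Sigma:=\{v_\ast\neq0\}$ coincides with $D$ up to a null set. Thus Theorem \ref{theo:obstacle} applies to $v_\ast$. We find a neighbourhood $U$ of the origin, disjoint from $B$, in which $\Sigma$ is one side of a smooth hypersurface. In particular, $D\cap U\subset\Sigma$.

The function $v_\ast$ is smooth in $\Sigma$. Therefore every $\varphi\in C^\infty_c(\Sigma)$ is the product of $v_\ast$ with $\varphi/v_\ast\in C^\infty_c(\R^n)$, and we conclude that
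\begin{equation}\label{eq:testfunctions}
 C^\infty_c(\Sigma)\subset W^{2,2}_0(D).
\end{equation}
Consequently, each eigenfunction of $D$ solves its equation in $\Sigma$. It vanishes almost everywhere outside $\Sigma$, so it satisfies the clamped conditions on $\partial\Sigma\cap U$. By elliptic regularity \cite{ADN}, it is smooth up to $\partial\Sigma\cap U$.

Let $d$ denote the distance to $\partial\Sigma$. On $\partial\Sigma\cap U$ we have $v_\ast=|\nabla v_\ast|=0$ and $\Delta v_\ast=1$, whence $v_\ast=d^2/2+O(d^3)$. The space $V'(D)$ has finite dimension. Thus, in $\Sigma$ and near the origin,
\begin{equation}\label{eq:pointwise}
 \tfrac14d^2\leq v_\ast\leq d^2,\qquad|v'|\leq Cd^2\|v'\|,\qquad|\Delta v'+v'|\leq C\|v'\| .
\end{equation}

Next, let $b\in W^{1,2}_0(D)$ solve $-\Delta b=\chi_B$. This function is positive in $D$, and by \eqref{eq:testfunctions} it is harmonic in $\Sigma\cap U$. Hopf's barrier argument gives $b\geq cd$ near the origin, with $c>0$. For small $t$, \eqref{eq:coordinates} shows that this bound and \eqref{eq:pointwise} hold in $O$. Together with \eqref{eq:harnack} we find
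\[
 c\int_Od\,dx\leq\int_Ob\,dx=\int_Bg\,dx\leq C\gamma .
\]
Since $d\leq x_1<t$ in $O$, the positive number $A:=\int_Od^2dx$ satisfies $A\leq Ct\gamma$. By \eqref{eq:gain},
\begin{equation}\label{eq:A}
 A\,\|v'\|^2\leq Ct\,\G .
\end{equation}

\textbf{Step 4.} We complete the exceptional case. Let $F:=\Delta v+v=a+\Delta v'+v'$. From \eqref{eq:pointwise} and Young's inequality we deduce that in $O$
\[
 Fv\geq d^2\bigl(\tfrac18a^2-C\|v'\|^2\bigr),\qquad v^2\leq Ct^2d^2\bigl(a^2+\|v'\|^2\bigr).
\]
Moreover, $H=F-r$ and $2|\int_Orv\,dx|\leq\frac12\G+2\int_Ov^2dx$. Inserting this in \eqref{eq:P} yields
\[
 \Pc\geq\tfrac12\G+2\int_OFv\,dx-4\int_Ov^2dx\geq\tfrac12\G+A\bigl(\tfrac14-Ct^2\bigr)a^2-CA\|v'\|^2 .
\]
By \eqref{eq:A}, for small $t$ there holds
\[
 \Pc\geq\tfrac14\G+\tfrac18Aa^2 .
\]
If the right hand side vanishes, then $a=0$, and $v'=0$ by \eqref{eq:gain}. Then also $H=-r=0$.
\end{proof}

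\subsection{Improving a disconnected set}

We can now prove \eqref{eq:intro}.

\begin{theorem}\label{theo:glue}
Let $D_1,D_2\subset\R^n$ be bounded domains, and let $N:=N(D_1)+N(D_2)\geq1$. Then there is a bounded domain $\Omega$ with
\[
 |\Omega|=|D_1|+|D_2|\qquad\text{and}\qquad\Lambda_N(\Omega)<1 .
\]
\end{theorem}
\begin{proof}
We choose coordinates such that $D=D_2$ satisfies \eqref{eq:coordinates}, and we take $t$ from Proposition \ref{prop:positive}. Let $p\in D_2$ be a point whose first coordinate is less than $t/2$. Let $p'\in D_1$ be a point whose first coordinate exceeds $\sup_{D_1}x_1-t/2$. We translate $D_1$ by $p-p'$. Then $O=D_1\cap D_2$ contains $p$ and is contained in $\{x_1<t\}$.

Let $\Omega$ be given by \eqref{eq:Omega}. By Lemma \ref{la:quadrature} it is a bounded domain of the required measure. For $(v_1,v_2)\in V(D_1)\times V(D_2)$, let $u$ and $H$ be the functions from Lemma \ref{la:comparison}. By Proposition \ref{prop:positive}, each of the three terms on the right hand side of \eqref{eq:comparison} is nonpositive.

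Suppose that $Q(u)=0$. Then $\Pc(v_2,H)=0$, so $v_2=0$ and $H=0$ in $D_2$. As $\Omega$ is connected, $H=0$ in $\Omega$. Now \eqref{eq:comparison} forces $\Delta v_1+v_1=0$, and \eqref{eq:unique} gives $v_1=0$.

Hence $Q(u)<0$ whenever $(v_1,v_2)\neq(0,0)$. In particular, the linear map $(v_1,v_2)\mapsto u$ is injective. Its range is an $N$-dimensional subspace of $W^{2,2}_0(\Omega)$ on which $Q$ is negative definite, and so $\Lambda_N(\Omega)<1$.
\end{proof}

Our main result follows.

\begin{theorem}\label{theo:main}
Let $n\geq2$ and $k\geq1$. Every minimizer of $\Lambda_k$ in $\Oc$ is connected.
\end{theorem}
\begin{proof}
Let $\Omega^\ast$ be a minimizer. After rescaling $\Omega^\ast$ and $\omega_0$, we may assume that $\Lambda_k(\Omega^\ast)=1$. By Lemma \ref{la:bounded}, $\Omega^\ast$ is bounded.

Each component $D$ of $\Omega^\ast$ satisfies $N(D)\geq1$. Otherwise we could remove $D$ without changing $\Lambda_k$ and obtain a minimizer of measure less than $\omega_0$. Since $N(\Omega^\ast)$ is finite, there are finitely many components $D_1,\dots,D_p$, and
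\[
 N(D_1)+\dots+N(D_p)=N(\Omega^\ast)\geq k .
\]
Assume that $p\geq2$. We apply Theorem \ref{theo:glue} to $D_1$ and $D_2$, then to the resulting domain and $D_3$, and so on. After $p-1$ steps we obtain a domain $\Omega$ with $|\Omega|=|\Omega^\ast|$ and $\Lambda_k(\Omega)<1$. This contradicts the minimality of $\Omega^\ast$.
\end{proof}

In the same way, Theorem \ref{theo:glue} can be applied to $k$ equal balls. This does not need Theorem \ref{theo:obstacle}, since a ball is smooth.

\begin{corollary}\label{cor:KS}
Let $n\geq2$ and $k\geq2$, and let $B\subset\R^n$ be a ball. There is a bounded domain $\Omega$ with
\[
 |\Omega|=k|B|\qquad\text{and}\qquad\Lambda_k(\Omega)<\Lambda_1(B).
\]
In particular, two disjoint equal balls do not minimize $\Lambda_2$ in any dimension.
\end{corollary}

For $n=k=2$ this is already visible on a single disc, whose value $\Lambda_2|\Omega|=\pi j_{2,1}^2$ is smaller than the value $2\pi j_{1,1}^2$ of two discs. For $n=3$, however, two balls are better than one.

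Finally, we consider the least measure needed for $k$ buckling modes,
\[
 m_k:=\inf\{|\Omega|:\ \Omega\subset\R^n\text{ open},\ \Lambda_k(\Omega)\leq1\}.
\]
For the Dirichlet Laplacian, the corresponding numbers satisfy $m_2=2m_1$, and every disconnected minimizer gives an equality $m_{k+l}=m_k+m_l$ \cite{WK}. Here the inequality is strict.

\begin{corollary}
If the infima $m_k$ and $m_l$ are attained, then $m_{k+l}<m_k+m_l$. Moreover, $m_k<k\,m_1$ for every $k\geq2$.
\end{corollary}
\begin{proof}
By scaling, a set which attains $m_k$ minimizes $\Lambda_k$ in $\Oc$ for $\omega_0=m_k$. By Lemma \ref{la:bounded} and Theorem \ref{theo:main}, it is a bounded domain. The same holds for $m_l$. We glue the two domains by Theorem \ref{theo:glue} and then shrink the result slightly. The infimum $m_1$ is attained \cite{Sto}, so the second claim follows by gluing $k$ copies of a minimizer.
\end{proof}

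\end{document}
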